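# Short proofs of Bondarko's theorems on weight structures and t-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarko proved that, under Brown representability, a weight structure has an adjacent t-structure exactly when it is smashing, and he identified the heart of that t-structure. We deduce the whole theorem from one elementary lemma: Brown representability passes to the non-negative half of a smashing weight structure. No virtual t-truncations, weight complexes or pure functors are needed. We also give short, independent proofs of the other two theorems in the introduction of Bondarko's paper.

## 1. Introduction

### Conventions

Throughout, $\mathcal T$ is a locally small triangulated category with small coproducts. No enhancement is assumed. Subcategories are full and closed under isomorphism, functors between additive categories are additive, and "triangle" means distinguished triangle. A coproduct of triangles is a triangle [N01, §1.2]. We write $\mathcal X^\perp$ and ${}^\perp\mathcal X$ for the Hom-orthogonals of a class $\mathcal X$.

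A contravariant functor *preserves products* if it turns coproducts into products. The category $\mathcal T$ satisfies *Brown representability* if every product-preserving cohomological functor $\mathcal T^{op}\to\mathrm{Ab}$ is representable.

A *weight structure* is a pair $(\mathcal L,\mathcal R)=(\mathcal T_{w\le0},\mathcal T_{w\ge0})$ of subcategories closed under retracts such that
$$\mathcal L[-1]\subset\mathcal L,\qquad \mathcal R[1]\subset\mathcal R,\qquad \operatorname{Hom}(\mathcal L,\mathcal R[1])=0,$$
and every object $M$ has a *weight decomposition*, that is, a triangle
$$L\to M\to R[1]\to L[1]\qquad(L\in\mathcal L,\ R\in\mathcal R).$$
It is *smashing* if $\mathcal R$ is closed under coproducts.

If $M\in\mathcal L^\perp$, the first map of this triangle vanishes, so $M$ is a retract of $R[1]$. Thus $\mathcal R[1]=\mathcal L^\perp$, and dually $\mathcal L={}^\perp(\mathcal R[1])$. In particular, $\mathcal L$ is closed under coproducts, and $\mathcal R$ is closed under extensions and cones.

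### The theorems

The introduction of [B16] states three theorems. We take the first as the main one, and prove all three.

**Theorem A** ([B16, Theorem 0.1]). *Suppose $\mathcal T$ satisfies Brown representability. Let $(\mathcal L,\mathcal R)$ be a weight structure with heart $\mathcal W=\mathcal L\cap\mathcal R$.*

1. *There is a t-structure with $\mathcal T^{\le0}=\mathcal R$ if and only if the weight structure is smashing.*
2. *In that case $X\mapsto\operatorname{Hom}(-,X)|_{\mathcal W}$ is an equivalence from the heart of the t-structure to the category of product-preserving functors $\mathcal W^{op}\to\mathrm{Ab}$.*

**Theorem B.** *The heart of a t-structure on $\mathcal T$ generated by a set of compact objects is a locally finitely presented Grothendieck category. In particular, it has products and an injective cogenerator.*

This is the strengthening of [B16, Theorem 0.2] due to Saorín and Šťovíček. In [B16] the Grothendieck property requires either a model or non-degeneracy.

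For a set of objects $\mathcal P$, a map $f$ is *$\mathcal P$-null* if $\operatorname{Hom}(P,f)=0$ for all $P\in\mathcal P$. The set is *(countably) perfect* if (countable) coproducts of $\mathcal P$-null maps are $\mathcal P$-null. Call an object *$\mathcal P$-cellular* if it is the homotopy colimit of a sequence $L_0\to L_1\to\cdots$ in which $L_0$ and the cones of the successive maps are coproducts of objects of $\mathcal P$.

**Theorem C** ([B16, Theorems 0.3 and 4.3.1]). *Let $\mathcal P$ be a countably perfect set and let $\mathcal Q=\bigcup_{i\le0}\mathcal P[i]$. Then*
$$(\mathcal L,\mathcal R)=\big({}^\perp(\mathcal Q^\perp),\ \mathcal Q^\perp[-1]\big)$$
*is a weight structure, and $\mathcal L$ consists of the retracts of $\mathcal Q$-cellular objects. The weight structure is smashing if $\mathcal P$ is perfect.*

### Previous proofs and what is new

The theorems are known. The contribution of this paper is their proofs.

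**Theorem A.** The proofs of the full statement that I know are Bondarko's [B16, B19a, B24]. All use virtual t-truncations of cohomological functors. One must show that these are well defined, are cohomological, and fit into long exact sequences. To identify the heart, [B16] also uses weight complexes and pure functors, and takes full faithfulness from [B10, Theorem 4.4.2].

For well generated $\mathcal T$, part 1 also follows from Neeman's theorem on t-structures generated by sets [N18]. This is explained in [B19a, Remark 0.2], which notes that Neeman's theorem says nothing about the heart.

Our Lemma 1 replaces all of this machinery. For the functor $F=\operatorname{Hom}(-,M)|_{\mathcal R}$, the colimit in its proof is Neeman's functor from [N18, §1], and the final retract argument is also his. We add two observations.

- The delicate point in [N18] is that the colimit is a set. Here that follows from one weight decomposition, without generators or cardinals.
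- The construction works for every half exact product-preserving functor on $\mathcal R$. The same lemma therefore produces both the truncations and the objects of the heart.

The resulting proof uses only the definitions, the Yoneda lemma, and elementary facts about triangles and filtered colimits.

**Theorem B.** Bondarko [B19b] proves the Grothendieck property in general. He uses Theorem C in the opposite category, Brown–Comenetz duality, an AB5 criterion of Positselski and Šťovíček, and Kan extensions. Saorín and Šťovíček [SS, Theorem 8.31] obtain Theorem B within a general theory of hearts and functor categories. Canonaco, Neeman and Stellari reprove it in [CNS, §3].

We also use a quotient of a functor category, as in [AMV, SS], but reduce the work to one short argument with an injective envelope (Lemma 2). That argument is modelled on the proof of the Freyd–Mitchell embedding theorem [F].

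**Theorem C.** The proof in [B16] uses Krause's coherent functors [K] and a tower of octahedra; see also [B19b]. Modoi [M10, M19] studies related towers of null maps. Nikolaus and Pützstück [NP] construct weight structures from sets of $\kappa$-compact objects in cocomplete stable $\infty$-categories.

We use the classical tower from the proof of Brown representability [N01, K]. The simplification is that one application of the snake lemma to abelian groups replaces the coherent functors.

The three sections below are independent. None uses a result of [B16] or its sequels.

## 2. Proof of Theorem A

A *triangle in $\mathcal R$* is a triangle $X\to Y\to Z\to X[1]$ with $X,Y,Z\in\mathcal R$. A functor $F:\mathcal R^{op}\to\mathrm{Ab}$ is *half exact* if $FZ\to FY\to FX$ is exact for every triangle in $\mathcal R$. It is *left exact* if, in addition, $FZ\to FY$ is always injective.

**Lemma 1.** *Suppose $\mathcal T$ satisfies Brown representability. Let $\mathcal R\subset\mathcal T$ be closed under coproducts, cones and retracts. Assume that each $X\in\mathcal T$ has a map $u_X:X\to X^+$, with $X^+\in\mathcal R$, through which every map from $X$ to an object of $\mathcal R$ factors.*

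*Then every half exact product-preserving functor $F:\mathcal R^{op}\to\mathrm{Ab}$ is represented by an object of $\mathcal R$.*

*Proof.* Let $I$ be the category of pairs $(A,a)$ with $A\in\mathcal R$ and $a\in FA$. A morphism $(A,a)\to(B,b)$ is a map $f:A\to B$ with $f^*b=a$.

Since $F$ preserves products, $I$ has small coproducts. Any two morphisms $f,g:(A,a)\to(B,b)$ are coequalized by a third: we have $(f-g)^*b=0$, so $b$ extends to the cone of $f-g$. The usual construction of colimits from coproducts and coequalizers therefore shows that
$$\text{every small diagram in } I \text{ has a cocone.}\tag{1}$$
In particular, $I$ is filtered. For $X\in\mathcal T$ put
$$G(X)=\operatorname*{colim}_{(A,a)\in I}\operatorname{Hom}(X,A),$$
and write $[f,a]$ for the class of $f:X\to A$ at the stage $(A,a)$.

*$G(X)$ is a set, although $I$ is large.* If $f=f'u_X$, then $[f,a]=[u_X,f'^*a]$. So $G(X)$ is a quotient of $F(X^+)$.

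*$G$ extends $F$.* For $X\in\mathcal R$, the natural homomorphism $[f,a]\mapsto f^*a$ has inverse $x\mapsto[1_X,x]$.

*$G$ is cohomological,* because filtered colimits are exact.

*$G$ preserves products.* We need the map
$$\operatorname*{colim}_I\prod_j\operatorname{Hom}(X_j,A)\longrightarrow\prod_j\operatorname*{colim}_I\operatorname{Hom}(X_j,A)$$
to be bijective. By (1), any set of classes can be represented at a common stage, so it is surjective. Also by (1), if each member of a set of elements at one stage vanishes at some later stage, then all vanish at a common later stage. So it is injective.

Brown representability now gives $G\cong\operatorname{Hom}(-,M)$. Let $1_M$ correspond to $[f,a]$, where $f:M\to A$. The canonical map $\operatorname{Hom}(-,A)\to G$ at the stage $(A,a)$ is induced by some $r:A\to M$, and $rf=1_M$. Thus $M$ is a retract of $A$, and $M\in\mathcal R$. ∎

### Part 1: the t-structure

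If the t-structure exists, then $\mathcal R={}^\perp(\mathcal T^{\ge1})$ is closed under coproducts.

Conversely, suppose $\mathcal R$ is closed under coproducts. A weight decomposition of $X[1]$ gives a triangle $L[-1]\to X\to X^+\to L$ with $L\in\mathcal L$ and $X^+\in\mathcal R$. Since $\operatorname{Hom}(L[-1],\mathcal R)=0$, Lemma 1 applies to $\mathcal R$.

Given $M\in\mathcal T$, apply the lemma to $\operatorname{Hom}(-,M)|_{\mathcal R}$. We obtain a triangle
$$M'\xrightarrow{\varepsilon}M\to N\xrightarrow{d}M'[1]$$
in which $M'\in\mathcal R$ and $\operatorname{Hom}(A,\varepsilon)$ is bijective for all $A\in\mathcal R$.

We check that $N\in\mathcal R^\perp$ by the standard argument of Keller and Vossieck [KV]. Let $g:A\to N$ with $A\in\mathcal R$, and form a triangle
$$M'\xrightarrow{i}E\to A\xrightarrow{dg}M'[1].$$
Then $E\in\mathcal R$. Since $\varepsilon[1]\circ dg=0$, we can write $\varepsilon=ei$ with $e:E\to M$. Write $e=\varepsilon r$ with $r:E\to M'$. Then $\varepsilon ri=\varepsilon$, so $ri=1$, and hence $dg=0$. Therefore $g$ lifts to $M$. The lift factors through $\varepsilon$, so $g=0$.

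Thus every object has a truncation triangle for the pair
$$\mathcal T^{\le0}=\mathcal R,\qquad\mathcal T^{\ge1}=\mathcal R^\perp.$$
The other axioms of a t-structure follow at once from $\mathcal R[1]\subset\mathcal R$.

### Part 2: the heart

The heart is $\mathcal H=\mathcal R\cap(\mathcal R[1])^\perp$. Put $hX=\operatorname{Hom}(-,X)|_{\mathcal W}$. The category $\mathcal W$ is closed under coproducts in $\mathcal T$, so each $hX$ preserves products. Also, $h$ vanishes on $\mathcal R[1]$.

Let $X\in\mathcal R$. Rotating a weight decomposition gives a triangle $X'\to P\to X\to X'[1]$ with $X'\in\mathcal R$ and $P\in\mathcal L$. Since $\mathcal R$ is closed under extensions, $P\in\mathcal W$. Choose $X''\to P'\to X'\to X''[1]$ in the same way. For every left exact $F$ we get an exact sequence
$$0\to FX\to FP\to FP'.$$
This has two consequences.

- **(a)** A morphism of left exact functors that is invertible on $\mathcal W$ is invertible.
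- **(b)** A left exact functor preserves products if its restriction to $\mathcal W$ does. Indeed, for $\coprod X_j$ we may use the coproducts of the triangles chosen for the $X_j$.

For any functor $\Phi:\mathcal W^{op}\to\mathrm{Ab}$, define
$$F_\Phi(X)=\operatorname{Nat}(hX,\Phi)\qquad(X\in\mathcal R).$$
A triangle in $\mathcal R$ gives an exact sequence $hX\to hY\to hZ\to h(X[1])=0$, so $F_\Phi$ is left exact. By Yoneda, $F_\Phi|_{\mathcal W}\cong\Phi$. In particular $F_\Phi(X)$ embeds in $\Phi(P)$, so it is a set.

*$h$ is fully faithful on $\mathcal H$.* Let $Y\in\mathcal H$. The functor $\operatorname{Hom}(-,Y)|_{\mathcal R}$ is left exact because $\operatorname{Hom}(\mathcal R[1],Y)=0$. The map $\operatorname{Hom}(-,Y)|_{\mathcal R}\to F_{hY}$ given by $h$ is invertible on $\mathcal W$ by Yoneda. By (a), it is invertible.

*$h$ is essentially surjective.* Suppose $\Phi$ preserves products. By (b) and Lemma 1, $F_\Phi$ is represented by some $M\in\mathcal R$. Since $F_\Phi$ vanishes on $\mathcal R[1]$, we have $M\in\mathcal H$. Finally, $hM\cong F_\Phi|_{\mathcal W}\cong\Phi$.

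This proves Theorem A. ∎

## 3. Proof of Theorem B

Let $\mathcal S$ be the set of non-negative shifts of the given compact generators, so that $\mathcal T^{\ge1}=\mathcal S^\perp$. Let $\mathcal H$ be the heart. We use the following classical facts.

- $\mathcal H$ is abelian, its short exact sequences come from triangles, and $H^0:\mathcal T^{\le0}\to\mathcal H$ is left adjoint to the inclusion [BBD, §1.3].
- $\mathcal T^{\le0}$ is the closure of $\mathcal S$ under coproducts and extensions. This is the construction of the t-structure [AJS, Theorem A.1].
- A Grothendieck category has products, injective envelopes and an injective cogenerator. Its quotient by a Serre subcategory $\mathcal N$ closed under coproducts is again Grothendieck. The quotient functor is exact, preserves colimits and has kernel $\mathcal N$ [G, St].

Let $\mathcal U\subset\mathcal T^{\le0}$ be the closure of $\mathcal S\cup\{0\}$ under extensions. It is an essentially small additive category of compact objects, and $\mathcal U[1]\subset\mathcal U$. Let $\operatorname{Mod}\mathcal U$ be the Grothendieck category of functors $\mathcal U^{op}\to\mathrm{Ab}$. The functor
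$$y:\mathcal T\to\operatorname{Mod}\mathcal U,\qquad yX=\operatorname{Hom}(-,X)|_{\mathcal U},$$
is homological and preserves coproducts. Moreover, $yX=0$ if and only if $X\in\mathcal T^{\ge1}$. It follows that $\mathcal H$ is closed under coproducts in $\mathcal T$.

Call $F\in\operatorname{Mod}\mathcal U$ *separated* if $FK\to FK'$ is injective for every triangle $K''\to K'\to K\to K''[1]$ in $\mathcal U$. If $X\in\mathcal H$, then $\operatorname{Hom}(K''[1],X)=0$. So $F=yX$ has the stronger property that
$$0\to FK\to FK'\to FK''\quad\text{is exact for every such triangle.}\tag{2}$$

Let $\mathcal N\subset\operatorname{Mod}\mathcal U$ consist of the $F$ such that $\operatorname{Hom}(F,E)=0$ for every injective $E$ vanishing on $\mathcal U[1]$. Since these $E$ are injective, $\mathcal N$ is a Serre subcategory closed under coproducts.

**Lemma 2.** *(i) If $Z\in\mathcal T^{\le-1}$, then $yZ\in\mathcal N$. (ii) A separated functor in $\mathcal N$ is zero.*

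*Proof.* (i) The class of $Z$ with $yZ\in\mathcal N$ is closed under coproducts and extensions. By Yoneda it contains $\mathcal S[1]$.

(ii) Let $F\subset E$ be an injective envelope of a separated functor. Suppose $0\ne e\in E(V)$ with $V\in\mathcal U[1]$. The subfunctor generated by $e$ meets $F$ non-trivially, so there is $g:K\to V$ in $\mathcal U$ with $0\ne g^*e\in FK$. Form a triangle
$$V[-1]\to K'\xrightarrow{k}K\xrightarrow{g}V.$$
Then $K'\in\mathcal U$ and $k^*g^*e=0$, which contradicts separatedness. Hence $E$ vanishes on $\mathcal U[1]$. If $F\in\mathcal N$, the inclusion $F\to E$ is therefore zero. ∎

Let $q:\operatorname{Mod}\mathcal U\to\mathcal G=(\operatorname{Mod}\mathcal U)/\mathcal N$ be the quotient functor, and put $\Theta=qy|_{\mathcal H}$.

**AB5.** A short exact sequence $0\to A\to B\to C\to0$ in $\mathcal H$ gives an exact sequence
$$0=y(C[-1])\to yA\to yB\to yC\to y(A[1]).$$
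Its last term lies in $\mathcal N$ by Lemma 2(i), so $\Theta$ is exact. It preserves coproducts, and hence all colimits. If $0\ne X\in\mathcal H$, then $yX$ is non-zero and separated, so $\Theta X\ne0$ by Lemma 2(ii).

Thus $\Theta$ preserves colimits, and it both preserves and reflects exactness. Filtered colimits are exact in $\mathcal G$, so they are exact in $\mathcal H$.

**Generators.** Let $X\in\mathcal H$. Every map $K\to X$ with $K\in\mathcal U$ factors through $H^0K$. Letting $K$ run over a skeleton of $\mathcal U$, we obtain a map
$$p:\coprod_{K\to X}H^0K\to X$$
such that $yp$ is an epimorphism. Then $\Theta p$ is an epimorphism, and hence so is $p$. So the objects $H^0K$ generate $\mathcal H$, and $\mathcal H$ is Grothendieck. This already gives all of [B16, Theorem 0.2].

**Finite presentation.** Let $X=\operatorname{colim}X_i$ be a filtered colimit in $\mathcal H$, and consider
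$$\alpha:F=\operatorname{colim}yX_i\to yX.$$
Since $q$ and $\Theta$ preserve colimits, the kernel and cokernel of $\alpha$ lie in $\mathcal N$. Both $F$ and $yX$ satisfy (2). The kernel is a subfunctor of $F$, so it is separated, and it is zero by Lemma 2(ii).

The cokernel is separated too. Indeed, suppose $x\in yX(K)$ restricts to $\alpha(z)$ with $z\in FK'$. Since $\alpha$ is injective, $z$ vanishes in $FK''$. By (2), $z$ comes from some $z'\in FK$, and then $x=\alpha(z')$ because $yX$ is separated.

So the cokernel is zero and $\alpha$ is invertible. Evaluating at $K\in\mathcal U$ shows that $\operatorname{Hom}_{\mathcal H}(H^0K,-)$ preserves filtered colimits. The generators are therefore finitely presented. ∎

## 4. Proof of Theorem C

For a sequence of maps $s_n:L_n\to L_{n+1}$, $n\ge0$, put $D=\coprod L_n$ and let $s:D\to D$ have components $s_n$. The homotopy colimit $L$ is defined by a triangle
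$$D\xrightarrow{1-s}D\xrightarrow{\pi}L\to D[1].\tag{3}$$

**Step 1: $\mathcal Q$-cellular objects lie in ${}^\perp(\mathcal Q^\perp)$.** Suppose $L_0$ and the cones of the $s_n$ are coproducts of objects of $\mathcal Q$, and let $Y\in\mathcal Q^\perp$. By induction $\operatorname{Hom}(L_n,Y)=0$, so $\operatorname{Hom}(D,Y)=0$.

The maps $\operatorname{Hom}(L_{n+1}[1],Y)\to\operatorname{Hom}(L_n[1],Y)$ are surjective. Solving recursively, we see that $1-s$ induces a surjection on $\operatorname{Hom}(D[1],Y)=\prod\operatorname{Hom}(L_n[1],Y)$. Now (3) gives $\operatorname{Hom}(L,Y)=0$.

**Step 2: a cellular approximation.** Put $\mathcal Q'=\mathcal Q[-1]\subset\mathcal Q$. A map $f$ is $\mathcal Q'$-null exactly when $f[n]$ is $\mathcal P$-null for all $n\ge1$. Hence $\mathcal Q'$ is countably perfect.

For a set of objects $\mathcal X$, call $f$ *$\mathcal X$-epic* if $\operatorname{Hom}(X,f)$ is surjective for all $X\in\mathcal X$. Every object receives an $\mathcal X$-epic map from a coproduct of objects of $\mathcal X$: take the coproduct over all maps.

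Fix $M\in\mathcal T$. Choose a $\mathcal Q$-epic map $b_0:L_0\to M$ from a coproduct of objects of $\mathcal Q$. Given $b_n$, form a triangle
$$K_n\xrightarrow{k_n}L_n\xrightarrow{b_n}M\xrightarrow{c_n}K_n[1].\tag{4}$$
Choose a $\mathcal Q'$-epic map $C_n\to K_n$ from a coproduct of objects of $\mathcal Q'$. Complete its composite with $k_n$ to a triangle
$$C_n\to L_n\xrightarrow{s_n}L_{n+1}\to C_n[1].$$
Since $b_nk_n=0$, there is $b_{n+1}:L_{n+1}\to M$ with $b_{n+1}s_n=b_n$.

The homotopy colimit $L$ is $\mathcal Q$-cellular. The map $\beta=(b_n):D\to M$ satisfies $\beta(1-s)=0$, so $\beta=b\pi$ for some $b:L\to M$. All the $b_n$ and $b$ are $\mathcal Q$-epic, since $b_0$ factors through them.

**Step 3: $\operatorname{Hom}(Q,b)$ is bijective for $Q\in\mathcal Q'$.** By construction, $c_n$ and $s_nk_n$ are $\mathcal Q'$-null. By countable perfectness, so are $\coprod c_n$ and $s\circ\coprod k_n$. The coproduct of the triangles (4) therefore gives an exact sequence
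$$0\to J\to\operatorname{Hom}(Q,D)\to\operatorname{Hom}\Big(Q,\coprod_{n\ge0}M\Big)\to0,$$
in which $J$ is the image of $\operatorname{Hom}(Q,\coprod K_n)$ and is killed by $s$.

So $1-s$ acts on this sequence. It is the identity on $J$. On the right it acts as $1-\sigma$, where $\sigma$ is the shift on $\coprod M$. The map $1-\sigma$ is a split monomorphism whose cokernel is the codiagonal $\coprod M\to M$. The snake lemma gives an exact sequence
$$0\to\operatorname{Hom}(Q,D)\xrightarrow{1-s}\operatorname{Hom}(Q,D)\xrightarrow{\beta}\operatorname{Hom}(Q,M)\to0.$$
The same holds for $Q[-1]\in\mathcal Q'$, so $1-s$ is also injective on $\operatorname{Hom}(Q,D[1])$. By (3), $\operatorname{Hom}(Q,L)$ is the cokernel of $1-s$ on $\operatorname{Hom}(Q,D)$. This proves the claim.

**Step 4: conclusion.** Form a triangle $L\xrightarrow{b}M\to N\to L[1]$. For $Q\in\mathcal Q$, the map $\operatorname{Hom}(Q,b)$ is surjective by Step 2, and $\operatorname{Hom}(Q[-1],b)$ is injective by Step 3. Hence $N\in\mathcal Q^\perp=\mathcal R[1]$.

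By Step 1, $L\in\mathcal L$, so this triangle is a weight decomposition. The other axioms follow from the definitions of $\mathcal L$ and $\mathcal R$ and from $\mathcal Q[-1]\subset\mathcal Q$.

If $M\in\mathcal L$, then $M\to N$ is zero, so $M$ is a retract of the cellular object $L$. Together with Step 1, this gives the description of $\mathcal L$.

Finally, $X\in\mathcal R$ exactly when $1_X[n]$ is $\mathcal P$-null for all $n\ge1$. If $\mathcal P$ is perfect, this condition is preserved by coproducts, so the weight structure is smashing. ∎
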